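\documentclass[conference,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\bv}{{\bf b}}
\newcommand{\mv}{{\bf m}}
\newcommand{\sv}{{\bf s}}
\newcommand{\yv}{{\bf y}}
\newcommand{\Am}{{\bf A}}
\newcommand{\Bm}{{\bf B}}
\newcommand{\Fm}{{\bf F}}
\newcommand{\Gm}{{\bf G}}
\newcommand{\Hm}{{\bf H}}
\newcommand{\Mm}{{\bf M}}

\title{Linear Codes for the Asynchronous Unsourced MAC: Exact Rates and Capacity-Achieving LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fengler, Lancho, Narayanan and Polyanskiy showed that a one-symbol frame delay lets two users who share a linear code reach the capacity of the binary adder channel, 0.75 bit per user, and they found LDPC ensembles of rate 0.733. We strengthen both results. First, we determine the largest rate of a shared linear code for any number of users and any pattern of sublinear delays, including ties, on a class of binary-input channels that contains the adder channel with arbitrary additive noise. With distinct delays, linear codes reach the capacity of the $K$-user adder channel for every $K$. Second, for two users we prove that density evolution holds with exponential concentration for all nonzero delays at once, and that under a simple degree condition it needs no dither. Third, we give closed-form degree distributions whose rates tend to 0.75. They yield linear LDPC codes of any rate below capacity whose block error probability under linear-time BP decoding is exponentially small for every nonzero delay.
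\end{abstract}

\begin{IEEEkeywords}
Unsourced multiple access, frame asynchrony, linear codes, LDPC codes, density evolution
\end{IEEEkeywords}

\section{Introduction}

In unsourced multiple access \cite{Pol} all transmitters use one codebook, and the receiver has to list the messages that were sent. Linear codebooks are attractive in practice, but they have a known weakness. On the synchronous two-user unsourced binary adder channel (UBAC) they are limited to $1/2$ bit per user, whereas the capacity is $3/4$ \cite{Liv,Fen22}.

Fengler, Lancho, Narayanan and Polyanskiy \cite{FLNP} discovered that a frame delay removes this loss. Their Theorem~1 shows that linear codes achieve every rate below $3/4$ for two users, no noise and a delay of one symbol. Their Theorem~2 shows that density evolution (DE) predicts the bit-error rate (BER) of belief propagation (BP) for a random coset of a low-density parity-check (LDPC) code and a given sublinear delay. Numerical optimization then gave them rates up to $0.733$. They observed in simulations that the coset offset, or dither, seems unnecessary. Their guarantee for the block error rate (BLER) covers only a bounded range of delays, because degree-one variable nodes create small stopping sets. Ritter \emph{et al.} \cite{Rit} later removed the smallest stopping sets for all delays by reordering the code bits, and applied this to ensembles of rate up to $0.708$. To our knowledge it has remained open what happens with more users or with noise, and whether a shared LDPC code can achieve capacity under BP.

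Related results exist for synchronous users whose encoders may differ. Lim \emph{et al.} \cite{Lim} derived an achievable region for nested linear codes by sorting competing message tuples according to rank. We use the same sorting, and when all delays are equal our rate formula is their expression for equal rates and uniform binary inputs. The new points here are the effect of the delays, the use of a single encoder, and the matching converse. Kudekar and Kasai \cite{Kud} gave DE evidence that spatial coupling approaches the capacity of the two-user adder channel when each user has its own code.

Our LDPC construction also draws on earlier ideas. We start from Shokrollahi's check-regular erasure codes \cite{Sho} and take a convolution square root of their degree distribution. Deconvolution of degree distributions was used for distributed LT codes in \cite{Pud}. The last erasures are removed by an expander, as in \cite{Lub}, and the expander's syndrome is delivered by a variant of ZigZag decoding \cite{Gol}.

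The contributions of this paper are:
\begin{itemize}
\item The exact maximal rate of a shared linear code for $K$ users and any pattern of sublinear delays, with or without noise (Theorem~\ref{thm:rlc}).
\item A DE theorem that holds for all nonzero delays simultaneously, with exponential concentration. It needs no dither for a class of ensembles that includes the three designed in \cite{FLNP} (Theorem~\ref{thm:de}).
\item Explicit degree distributions with check degree $r$ and gap $O(re^{-r/2})$ to capacity (Theorem~\ref{thm:dd}).
\item Linear LDPC codes that achieve the two-user capacity under BP, with exponentially small BLER for every nonzero delay (Theorem~\ref{thm:bler}).
\end{itemize}
The last three results concern two users without noise. We do not give an efficient decoder in the generality of Theorem~\ref{thm:rlc}.

\section{Channel Model}
\label{sec:channel}

The number $K\geq 2$ of users is fixed. User $u$ has a uniform message $\bv_u\in\FF^k$, independent of the others, and sends $\mv_u=\bv_u\Gm$. The matrix $\Gm\in\FF^{k\times n}$ is common to all users. The frame of user $u$ is delayed by $\tau_u\in[0:\tau_{\max}]$, where $\min_u\tau_u=0$, and the receiver knows the delays. Through Section~\ref{sec:rlc} we assume $\tau_{\max}=o(n)$.

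The channel is memoryless. All users are active at the times $i\in T:=[1+\max_u\tau_u:n]$, and we put $N=|T|$. At such a time the input is
\begin{equation}
X_i=(m_{1,i-\tau_1},\dots,m_{K,i-\tau_K})\in\FF^K
\end{equation}
and the output $Y_i$ has density $W(\cdot|X_i)$ with respect to a fixed measure. The main example is the \emph{additive} channel
\begin{equation}
Y_i=\sum_{u=1}^K c_{u,i-\tau_u}+\Xi_i ,
\label{eq:channel}
\end{equation}
where $c_{u,j}=2m_{u,j}-1$ for $j\in[1:n]$, $c_{u,j}=0$ otherwise, and $\Xi_i$ is i.i.d.\ real noise with any distribution. The $K$-user UBAC is the case $\Xi_i=0$. From the output $\yv$ the decoder forms a list $g(\yv)$ of at most $K$ messages, and $P_e=\frac1K\sum_u\PP(\bv_u\notin g(\yv))$. Information is measured in bits.

Users with equal delay form a \emph{class}. Let $\Pc=\{P_1,\dots,P_J\}$ be the partition of $[1:K]$ into classes. A subspace $V\subseteq\FF^K$ is \emph{split} if $V=V_1\oplus\dots\oplus V_J$ with $V_j\subseteq\FF^{P_j}$. We call $W$ \emph{identifiable} for $\Pc$ if every invertible binary matrix $\Mm$ that is block diagonal with respect to $\Pc$ and satisfies $W(\cdot|\Mm x)=W(\cdot|x)$ for all $x$ is a permutation matrix.

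\begin{remark}
For distinct delays every channel is identifiable, since the only invertible diagonal binary matrix is the identity. Additive channels are identifiable for every $\Pc$. Indeed, distinct translates of the noise law are distinct, so $\Mm$ must preserve Hamming weight. Some such condition is needed: on the synchronous OR channel the pairs $(\mv_1,\mv_2)$ and $(\mv_1,\mv_1+\mv_2)$ give the same output.
\end{remark}

\section{Random Linear Codes}
\label{sec:rlc}

Let $X$ be uniform on $\FF^K$, let $Y\sim W(\cdot|X)$, and write $X+V$ for the coset of $V$ that contains $X$. Define
\begin{align}
I(V)&=I(X;Y\,|\,X+V),\\
R^*(\Pc)&=\min_{V\neq\{0\}\text{ split}}\frac{I(V)}{\dim V}.
\label{eq:Rstar}
\end{align}

\begin{theorem}
\label{thm:rlc}
Let $W$ be identifiable for $\Pc$.
\begin{enumerate}
\item[(a)] If $0<R<R^*(\Pc)$, there is $c>0$ such that, for all large $n$, some linear $(n,\lceil nR\rceil)$ code has $P_e\leq e^{-cn}$ simultaneously for all delay vectors with partition $\Pc$. The code has no identically zero coordinate.
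\item[(b)] Suppose that a sequence of linear $(n,k)$ codes without identically zero coordinates has $P_e\to0$ for some delay vectors with partition $\Pc$. Then $\limsup k/n\leq R^*(\Pc)$. For additive channels this holds for all linear codes. \hfill$\square$
\end{enumerate}
\end{theorem}

Let $H_K$ be the entropy of the Binomial$(K,1/2)$ distribution. It is the largest entropy of a sum of $K$ independent bits \cite{She}. By Fano's inequality, no code of any kind exceeds the rate $H_K/K$ on the $K$-user UBAC.

\begin{corollary}
\label{cor:adder}
If the delays are distinct and $W$ is invariant under permutations of the users, then $R^*=I(X;Y)/K$. On the $K$-user UBAC with $J$ different delay values,
\begin{align}
R^*&=H_K/K &&\text{if } J=K,\label{eq:distinct}\\
R^*&=(H_K-1)/(K-1) &&\text{if } J=1,\label{eq:sync}\\
R^*&\leq(H_K-1)/(K-J) &&\text{if } J<K.\label{eq:ties}
\end{align}
\hfill$\square$
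\end{corollary}
\begin{IEEEproof}
Both results are proved in Appendix~\ref{app:rlc}.
\end{IEEEproof}

For $K=2$, \eqref{eq:distinct} is the rate $3/4$ of \cite[Thm.~1]{FLNP}, now with exponentially small error, and \eqref{eq:sync} is the known limit $1/2$. By \eqref{eq:ties}, linear codes need at least $K/H_K\sim 2K/\log_2K$ different delays to reach capacity. Shifting one user is therefore not enough when $K$ is large.

The idea of the proof is as follows. About $2^{kd}$ competing tuples differ from the transmitted one by $d$ independent new codewords. The symbols of such a difference lie in a $d$-dimensional subspace $U\subseteq\FF^K$. In a synchronous system $U$ can be any subspace, including one that the channel resolves poorly. With delays, a linear relation between an early user and a late user ties the late user's current symbol to a symbol that was sent in the past. Conditioned on the past, the current symbols are thus uniform on a coset of a \emph{split} subspace of dimension $d$.

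\section{LDPC Code Design}

From here on we consider the two-user UBAC with $\tau_1=0$ and $\tau_2=\tau\geq1$. The delay need not be $o(n)$. The receiver can read it from the amplitudes in $\yv$.

\subsection{LDPC Code Ensembles}
We use the ensemble LDPC$(\lambda,\rho)$ of \cite{FLNP}. The polynomials $\lambda(x)=\sum_i\lambda_ix^{i-1}$ and $\rho(x)=\sum_i\rho_ix^{i-1}$ are the edge-perspective degree distributions of the variable nodes (VNs) and check nodes (CNs). The node-perspective VN distribution is $L(x)=\sum_{i\geq1}L_ix^i$, so that $\lambda=L'/L'(1)$. The number of nodes of each degree is prescribed, up to a rounding error $O(1)$. A graph $\Gc$ is drawn by matching VN and CN sockets uniformly at random and, independently, assigning the VNs to the $n$ code positions uniformly at random. We write $\Hm$ for its parity-check matrix.

\subsection{Message Passing Decoding}
The \emph{joint graph} has one copy of $\Gc$ for each user. For each $i\in[\tau+1:n]$, a \emph{MAC node} joins position $i$ of user~1 to position $i-\tau$ of user~2. It carries the erasure bit
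\begin{equation}
e_i=m_{1,i}+m_{2,i-\tau}\in\FF .
\label{eq:e}
\end{equation}
If $e_i=0$, the output reveals both bits. If $e_i=1$, it reveals only that they differ. A VN without a MAC node is received cleanly.

One BP iteration is a round of erasure decoding in each copy followed by an exchange across the MAC nodes. Which messages are erased depends only on the joint graph and on $(e_i)$. When BP is run to its fixed point, the result does not depend on the schedule and equals that of peeling \cite{RU}. Peeling takes time linear in the number of edges.

\subsection{Mirrored Syndromes}
Given a sparse matrix $\Fm\in\FF^{\nu\times n}$, we extend each codeword $\mv$ of $\Gc$ to
\begin{equation}
(s_1,\dots,s_\nu,\;m_1,\dots,m_n,\;s_\nu,\dots,s_1),
\label{eq:mirror}
\end{equation}
where $\sv=\Fm\mv^{\mathsf T}$. These words form a linear LDPC code of length $n+2\nu$. Its checks are the rows of $\Hm$, the $\nu$ equations that define the leading copy of $\sv$, and $\nu$ equalities between the two copies. This extension will remove the error floor.

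\section{Density Evolution Analysis}

Put $\epsilon_\tau=\frac12(1-\tau/n)$. For $\epsilon\in[0,1/2]$ let $\xi_0=1$ and
\begin{align}
\xi_{l+1}&=1-\rho\bigl(1-\epsilon L(\xi_l)\lambda(\xi_l)\bigr),\label{eq:de}\\
p_{l+1}(\epsilon)&=\epsilon L(\xi_l)L(\xi_{l+1}).\label{eq:p}
\end{align}
For $\epsilon=1/2$ these are the DE equations of \cite{FLNP}. On a tree with independent uniform erasure bits, $\xi_l$ is the erasure probability of a CN-to-VN message, and $\epsilon L(\xi_l)$ is the probability that a VN learns nothing from the channel side.

Without a dither the bits \eqref{eq:e} need not be independent, and their law depends on $\Gc$. We control this dependence under the condition
\begin{equation}
1-\rho\bigl(1-\lambda(x)\bigr)>x\qquad\text{for all }x\in[0,1).
\label{eq:cond}
\end{equation}
Let $P_b(\mv_1,\mv_2,\tau,l)$ be the fraction of the $2n$ VNs that are still erased after $l$ iterations.

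\begin{theorem}
\label{thm:de}
Let $(\lambda,\rho)$ satisfy \eqref{eq:cond}, and fix $l\geq1$ and $\eta>0$. There is $c>0$ such that, for all large $n$, the following holds with probability at least $1-e^{-cn}$ over $\Gc$. For every $\tau\in[1:n]$,
\begin{equation}
\PP\bigl(|P_b(\mv_1,\mv_2,\tau,l)-p_l(\epsilon_\tau)|>\eta\bigr)\leq e^{-cn},
\end{equation}
where $\mv_1,\mv_2$ are independent uniform codewords of $\Gc$. If a uniform dither, common to both users, is drawn along with $\Gc$, the same holds without \eqref{eq:cond}. \hfill$\square$
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:de}.
\end{IEEEproof}

The dithered case with $\tau=o(n)$ implies \cite[Thm.~2]{FLNP}. Condition \eqref{eq:cond} ensures that almost every bit lies in a codeword of bounded weight. Such codewords would harm a single user. Here they randomize the erasure pattern locally, and so they do the work of the dither.

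\begin{remark}
Suppose that $\rho(0)=0$ and $\lambda_1<1$. Then $\rho(x)/x$ is nondecreasing and $1-\lambda(x)\leq\min\{1-\lambda_1,\lambda'(1)(1-x)\}$. Hence \eqref{eq:cond} holds whenever $\lambda'(1)\rho(1-\lambda_1)/(1-\lambda_1)<1$. For Codes 1, 2 and 3 of \cite{FLNP} this quantity is about $0.45$, $0.44$ and $0.92$. This proves that their asymptotic BER is the same with and without a dither, as the simulations mentioned in \cite[Remark~3]{FLNP} suggested.
\end{remark}

\section{Optimization}

The optimization over $\lambda$ in \cite{FLNP} is a nonconvex quadratic program. We avoid it by noting that $L\lambda=(L^2)'/(L^2)'(1)$. Thus \eqref{eq:de} is the recursion of a single user on an erasure channel with VN distribution $L^2$, and we need a good erasure-channel distribution whose square root has nonnegative coefficients.

For an integer $r\geq3$ define $S(x)=\sum_{i\geq1}S_ix^i$ by
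\begin{equation}
S(x)=\sqrt{rx-(r-1)\bigl(1-(1-x)^{r/(r-1)}\bigr)}.
\label{eq:S}
\end{equation}

\begin{theorem}
\label{thm:dd}
All $S_i$ are nonnegative, and there are $D\geq1$ and $\omega\in(0,1]$ such that
\begin{equation}
\tilde S(x)=\sum_{i<D}S_ix^i+\omega S_Dx^D
\end{equation}
satisfies $\tilde S(1)\tilde S'(1)=r/4$. The ensemble with $L=\tilde S/\tilde S(1)$ and $\rho(x)=x^{r-1}$ satisfies \eqref{eq:cond}, has $p_l(1/2)\to0$ as $l\to\infty$, and has design rate
\begin{equation}
R_r=1-\frac{1}{4\tilde S(1)^2}=\frac34-O(re^{-r/2}).
\label{eq:rate}
\end{equation}
\hfill$\square$
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:dd}.
\end{IEEEproof}

\subsection{Error-Floor Analysis}
Since $S_1^2=r/(2r-2)$, the fraction of degree-one VNs in these ensembles tends to $1/\sqrt2$. The small stopping sets studied in \cite{FLNP,Rit} are therefore to be expected. We leave them in $\Gc$ and resolve them with \eqref{eq:mirror}. The start of the first frame and the end of the second frame are free of interference. Because the second copy of $\sv$ is reversed, peeling can proceed inward from these two ends. It recovers both syndromes for \emph{every} pair of codewords and \emph{every} $\tau\geq1$. The syndromes then determine any small set of remaining erasures.

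\begin{theorem}
\label{thm:bler}
For every $R<3/4$ there are $c>0$ and, for all large $n$, a linear LDPC code of the form \eqref{eq:mirror} with the following properties. Its rate is at least $R$ and its degrees are bounded independently of $n$. For every $\tau\geq1$, BP on its joint graph recovers both codewords in $O(n)$ operations, except with probability at most $e^{-cn}$. \hfill$\square$
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:floor}.
\end{IEEEproof}

The rate $3/4$ is the Shannon limit, and by \eqref{eq:sync} the case $\tau=0$ cannot be included when $R>1/2$.

\section{Numerical Results}

Table~\ref{tab:K} evaluates Corollary~\ref{cor:adder}, and Table~\ref{tab:dd} evaluates Theorem~\ref{thm:dd}. Check degree $6$ already exceeds the best design rate $0.733$ of \cite{FLNP}, which used check degrees up to $20$. The entries are values of the formulas above, not simulation results. Unlike the ensembles of \cite{FLNP}, ours are not tuned for short blocks or few iterations.

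\begin{table}[h]
\centering
\caption{Largest per-user rate of a linear code on the $K$-user UBAC.}
\label{tab:K}
\begin{tabular}{|l|c|c|c|c|}
\hline
$K$ & 2 & 3 & 4 & 5\\
\hline
Equal delays & 0.500 & 0.406 & 0.344 & 0.300\\
Distinct delays & 0.750 & 0.604 & 0.508 & 0.440\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\centering
\caption{The ensembles of Theorem~\ref{thm:dd} (rates rounded down).}
\label{tab:dd}
\begin{tabular}{|l|c|c|c|c|}
\hline
CN degree $r$ & 3 & 4 & 5 & 6\\
\hline
Largest VN degree $D$ & 1 & 3 & 7 & 14\\
Design rate $R_r$ & 0.666 & 0.712 & 0.732 & 0.741\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Pol} Y. Polyanskiy, ``A perspective on massive random-access,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{Liv} G. Liva and Y. Polyanskiy, ``On coding techniques for unsourced multiple-access,'' in \emph{Proc. Asilomar Conf.}, 2021.
\bibitem{Fen22} A. Fengler, G. Liva, and Y. Polyanskiy, ``Sparse graph codes for the 2-user unsourced MAC,'' in \emph{Proc. Asilomar Conf.}, 2022.
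\bibitem{FLNP} A. Fengler, A. Lancho, K. Narayanan, and Y. Polyanskiy, ``On the advantages of asynchrony in the unsourced MAC,'' arXiv:2305.06985, 2023.
\bibitem{Rit} F. Ritter, J. Mandelbaum, A. Fengler, H. J\"akel, and L. Schmalen, ``Removal of small weight stopping sets for asynchronous unsourced multiple access,'' arXiv:2501.12186, 2025.
\bibitem{Lim} S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, ``Towards an algebraic network information theory: Simultaneous joint typicality decoding,'' arXiv:1901.03274, 2019.
\bibitem{Kud} S. Kudekar and K. Kasai, ``Spatially coupled codes over the multiple access channel,'' arXiv:1102.2856, 2011.
\bibitem{Sho} M. A. Shokrollahi, ``New sequences of linear time erasure codes approaching the channel capacity,'' in \emph{Proc. AAECC-13}, 1999.
\bibitem{Pud} S. Puducheri, J. Kliewer, and T. E. Fuja, ``The design and performance of distributed LT codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.
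\bibitem{Lub} M. Luby, M. Mitzenmacher, M. A. Shokrollahi, and D. Spielman, ``Efficient erasure correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~2, 2001.
\bibitem{Gol} S. Gollakota and D. Katabi, ``ZigZag decoding: Combating hidden terminals in wireless networks,'' in \emph{Proc. ACM SIGCOMM}, 2008.
\bibitem{She} L. A. Shepp and I. Olkin, ``Entropy of the sum of independent Bernoulli random variables and of the multinomial distribution,'' in \emph{Contributions to Probability}. Academic Press, 1981.
\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.
\bibitem{Kal} T. Kaluza, ``\"Uber die Koeffizienten reziproker Potenzreihen,'' \emph{Math. Z.}, vol.~28, 1928.
\bibitem{Sip} M. Sipser and D. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~6, 1996.
\end{thebibliography}

\appendices

\section{Proof of Theorem \ref{thm:rlc}}
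\label{app:rlc}

Number the classes so that their delays are $t_1<\dots<t_J$. For $x\in\FF^K$ let $x^{(j)}$ be its restriction to $P_j$, called block $j$. Let $\Bm\in\FF^{K\times k}$ have the messages as rows, and let $C_s$ be column $s$ of $\Bm\Gm$. Then
\begin{equation}
X_i^{(j)}=C_{i-t_j}^{(j)},\qquad i\in T.
\label{eq:blocks}
\end{equation}
For another message matrix $\Bm'$ define $C'_s$ and $X'_i$ in the same way.

\subsection{Achievability}
Draw $\Gm$ uniformly. For a subspace $V$ put
\begin{align*}
W_V(y|x)&=\frac1{|V|}\sum_{v\in V}W(y|x+v),\\
\imath_V(x;y)&=\log_2\frac{W(y|x)}{W_V(y|x)},
\end{align*}
with $0/0=0$. Then $\EE[\imath_V(X;Y)]=I(V)$. Fix $\gamma>0$. We say that $\Bm'$ \emph{passes} if it has rank $K$ and
\begin{equation}
\sum_{i\in T}\imath_V(X'_i;Y_i)>k\dim V+\gamma
\label{eq:test}
\end{equation}
for every split $V\neq\{0\}$. Among the matrices that pass, the decoder picks one that maximizes $\prod_{i\in T}W(Y_i|X_i')$ and outputs its rows.

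The matrix $\Bm$ has rank less than $K$ with probability at most $2^{K-k}$. Condition on a value of $\Bm$ of rank $K$. The law of $\Gm$ is invariant under a change of basis of $\FF^k$, so we may assume that $\Bm=[\mathbf I_K\ \mathbf 0]$. The $C_s$ are i.i.d.\ uniform, and hence $(X_i,Y_i)_{i\in T}$ are i.i.d.\ copies of $(X,Y)$.

Write a competitor as $\Bm'=[\Mm\ \Am]$ with $\Mm\in\FF^{K\times K}$, and let $U$ be the column space of $\Am$. Then
\begin{equation}
C'_s=\Mm C_s+Z_s ,
\end{equation}
where the $Z_s$ are i.i.d.\ uniform on $U$. They depend only on the last $k-K$ rows of $\Gm$, so they are independent of $(C_s)$ and $\yv$.

\begin{lemma}
\label{lem:new}
If $\dim U=d\geq1$, then $\Bm'$ passes with probability at most $2^{-kd-\gamma}$.
\end{lemma}
\begin{IEEEproof}
Let $U_j$ be the set of vectors in $U$ whose blocks $1,\dots,j-1$ vanish, and let $V_j=\{z^{(j)}:z\in U_j\}$. Then $V_j\cong U_j/U_{j+1}$, with $U_1=U$ and $U_{J+1}=\{0\}$. So the split subspace $V=\bigoplus_jV_j$ has dimension $d$.

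Let $\mathcal F_i$ be the $\sigma$-field generated by all $C_s$, by $\yv$, and by the blocks $Z_s^{(j)}$ with $s+t_j\leq i$. Then $X'_i$ is $\mathcal F_i$-measurable. Fix $i\in T$. Of the column $Z_{i-t_j}$, exactly the blocks $1,\dots,j-1$ have been revealed in $\mathcal F_{i-1}$. Given them, block $j$ is uniform on a coset of $V_j$. The $J$ columns $Z_{i-t_j}$ have different indices, so they are conditionally independent. By \eqref{eq:blocks}, $X_i'$ is therefore uniform on a coset of $V$ given $\mathcal F_{i-1}$.

On this coset $W_V(Y_i|\cdot)$ is constant and equals the average of $W(Y_i|\cdot)$. Hence
\[
\EE\bigl[2^{\imath_V(X'_i;Y_i)}\,\big|\,\mathcal F_{i-1}\bigr]\leq1 .
\]
Iterating gives $\EE\bigl[\prod_{i\in T}2^{\imath_V(X'_i;Y_i)}\bigr]\leq1$. Markov's inequality now bounds the probability of \eqref{eq:test} for this $V$.
\end{IEEEproof}

There are at most $2^{K^2}$ subspaces $U$, and at most $2^{K^2+kd}$ competitors for each $U$ of dimension $d$. So some competitor with $\Am\neq\mathbf0$ passes with probability at most $2^{2K^2-\gamma}$.

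If $\Am=\mathbf0$ and $\Bm'$ has rank $K$, then $\Mm$ is invertible. A permutation matrix $\Mm$ gives the correct list. The next lemma covers the other cases.

\begin{lemma}
\label{lem:old}
Suppose that $R^*(\Pc)>0$. There is $\beta<1$, depending only on $W$ and $\Pc$, with the following property. If $\Mm$ is invertible and not a permutation matrix, then $[\Mm\ \mathbf0]$ has likelihood at least that of $\Bm$ with probability at most $\beta^{N/K^2}$.
\end{lemma}
\begin{IEEEproof}
Let $b(x,x')=\int\sqrt{W(y|x)W(y|x')}\,dy$. This is at most $1$, with equality only if the two laws agree. The Bhattacharyya bound shows that the probability in question is at most $\EE\prod_{i\in T}b(X_i,X'_i)$.

The pair $(X_i,X_i')$ is a function of $C_{i-t_1},\dots,C_{i-t_J}$, and its law depends only on $\Mm$ and $\Pc$. Each time $i$ shares one of these columns with at most $J(J-1)<K^2$ other times. A greedy choice thus gives at least $N/K^2$ times whose pairs are independent. We bound the other factors by $1$. Since there are finitely many $\Mm$, it remains to show that $\EE[b(X_i,X_i')]<1$.

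Suppose not. Then $W(\cdot|X_i)=W(\cdot|X'_i)$ for all values of the columns. If $\Mm$ is block diagonal, then $X_i'=\Mm X_i$, which contradicts identifiability. Otherwise there are a class $P_j$ and a user $u\notin P_j$ such that block $j$ of column $u$ of $\Mm$ is nonzero. Let $a\in\FF^K$ be this block, padded with zeros. Flipping entry $u$ of $C_{i-t_j}$ leaves $X_i$ unchanged and adds $a$ to $X_i'$. Since $\Mm$ is invertible, $X'_i$ takes all values in $\FF^K$. So $W(\cdot|x+a)=W(\cdot|x)$ for all $x$. The split subspace $\{0,a\}$ then has $I(\{0,a\})=0$, which contradicts $R^*(\Pc)>0$.
\end{IEEEproof}

Collecting the error events gives
\begin{multline}
\EE[P_e]\leq\sum_{V}\PP\Bigl(\sum_{i\in T}\imath_V(X_i;Y_i)\leq k\dim V+\gamma\Bigr)\\
+2^{2K^2-\gamma}+2^{K^2}\beta^{N/K^2}+2^{K-k},
\label{eq:finite}
\end{multline}
where the sum is over the nonzero split subspaces. Take $k=\lceil nR\rceil$ and $\gamma=n(R^*-R)/2$. Since $N\geq n-o(n)$, each threshold in \eqref{eq:finite} lies below the mean $NI(V)$ by at least $n(R^*-R)/3$ for large $n$. We have $\imath_V\leq K$ and $\EE[2^{-\imath_V(X;Y)}]\leq1$, so Chernoff's bound applies. Thus \eqref{eq:finite} is exponentially small, uniformly in the delays.

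There are at most $(\tau_{\max}+1)^K$ delay vectors. By Markov's inequality and a union bound, with probability tending to one $\Gm$ has $P_e\leq e^{-cn}$ for all of them, for some $c>0$. Since $0<R<R^*\leq1$, with probability tending to one $\Gm$ also has rank $k$ and no zero column. This proves (a).

\subsection{Converse}
Let $V$ be split of dimension $d\geq1$, and let $\mathbf Q\in\FF^{(K-d)\times K}$ have kernel $V$. Then $H(\Bm|\mathbf Q\Bm)=kd$. The matrix $\mathbf Q\Bm$ determines every coset $C_s+V$. As $V$ is split, it determines every $C_s^{(j)}+V_j$, and hence $X_i+V$ for all $i\in T$. At most $2\tau_{\max}$ transmission times lie outside $T$, and each carries at most $K$ bits. Since the channel is memoryless,
\begin{equation}
I(\Bm;\yv|\mathbf Q\Bm)\leq\sum_{i\in T}I(X_i;Y_i|X_i+V)+2K\tau_{\max}.
\label{eq:conv}
\end{equation}
If $\Gm$ has no zero column, each $X_i$ is uniform and each term of the sum equals $I(V)$.

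Now let the channel be additive and $\Gm$ arbitrary. At time $i$ the users in some union $\Omega$ of classes send the bit $0$, and the others send independent uniform bits. The term is then $I(X;Y|X+V,X_\Omega=0)$. Because $V$ is split and the channel is additive, it does not change if $0$ is replaced by another value of $X_\Omega$. It therefore equals $I(X;Y|X+V,X_\Omega)$, which is at most $I(V)$ by the chain rule.

With probability at least $1-KP_e$ all messages are in the list, which leaves at most $K^K$ values for $\Bm$. Fano's argument gives $H(\Bm|\yv)\leq1+K\log_2K+K^2kP_e$. Together with \eqref{eq:conv} and $P_e\to0$, this gives $kd\leq nI(V)+o(n)$. This proves (b). \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:adder}}
We have $I(V)=\dim V-H(X|Y)+H(X+V|Y)$. The pair $(X+V,X+V')$ carries the same information as $X+(V\cap V')$, and each of its two entries determines $X+(V+V')$. Submodularity of entropy therefore gives
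\[
I(V)+I(V')\geq I(V\cap V')+I(V+V').
\]
The function $I(V)-R^*\dim V$ satisfies the same inequality. It is nonnegative on the split subspaces, which are closed under sums and intersections. So the split subspaces on which it vanishes are closed under sums, and \eqref{eq:Rstar} has a unique largest minimizer $V^*$.

If $W$ is symmetric and $J\in\{1,K\}$, every permutation of the users preserves $I(\cdot)$ and the family of split subspaces. It therefore preserves $V^*$. For $J=K$ the split subspaces are the coordinate subspaces, so $V^*=\FF^K$. This proves the first claim and \eqref{eq:distinct}.

On the UBAC, $I(V)=H(Y|X+V)$. Let $J=1$. An invariant subspace that contains a nonconstant vector contains a vector of weight two, and hence all vectors of even weight. So $V^*$ is $\FF^K$, the even-weight subspace, or $\{\mathbf0,\mathbf1\}$. The parity of $X$ is a uniform bit determined by $Y$, so the three ratios in \eqref{eq:Rstar} are
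\[
\frac{H_K}{K},\qquad\frac{H_K-1}{K-1},\qquad 1-\PP(Y=0)\geq\frac12 .
\]
The second is at most the first because $H_K\leq K$. It is also at most $1/2$, because $H_2=3/2$ and $H_K\leq\log_2(K+1)\leq(K+1)/2$ for $K\geq3$. This proves \eqref{eq:sync}.

For \eqref{eq:ties}, let $V$ consist of the vectors that have even weight in every class. Then $\dim V=K-J$. Also $X+V$ determines the parity of $X$, so $I(V)\leq H_K-1$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:de}}
\label{app:de}

Lemma~\ref{lem:local} describes the local structure of the joint graph, by the standard method of \cite[Ch.~3]{RU}. Lemma~\ref{lem:light} finds low-weight codewords. Lemma~\ref{lem:unif} uses them to show that the erasure bits in most neighborhoods are exactly uniform and independent. No constant below depends on $n$ or $\tau$.

Let $\Nc_h(v)$ be the ball of radius $h$ around a VN $v$ in the joint graph, with the node types marked. Since degrees are bounded, it has at most $\Delta_h$ nodes, for a constant $\Delta_h$.

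For $\theta\in[0,1]$ let $\Tc_\theta$ be the following random tree, in which all choices are independent. The root is a VN. The number of CNs adjacent to a VN is drawn from $\lambda$ if its parent is a CN, and from $L$ otherwise. CN degrees are drawn from $\rho$. Each VN whose parent is not a MAC node has a MAC child with probability $\theta$. Each MAC node has one VN child.

\begin{lemma}
\label{lem:local}
Let $f$ be a $[0,1]$-valued function of rooted balls of radius $h$, and let $\eta>0$. There is $c>0$ such that for large $n$, with probability at least $1-e^{-cn}$ over $\Gc$,
\[
\Bigl|\frac1{2n}\sum_vf(\Nc_h(v))-\EE f(\Tc_{1-\tau/n})\Bigr|\leq\eta
\]
for all $\tau\in[1:n]$.
\end{lemma}
\begin{IEEEproof}
Fix $\tau$. Explore the joint graph to radius $h+1$ from a uniformly chosen VN, revealing the socket matching and the positions only when needed. Whenever a VN is met as the root or from a CN, reveal its position $j$. The VN has a MAC node if $j>\tau$ (user~1) or $j\leq n-\tau$ (user~2). In that case reveal at once the VN at position $j-\tau$ or $j+\tau$, respectively. Abort if a socket leads to a node of $\Gc$ already met in either copy, or if a newly drawn position $j$ has $j-\tau$ or $j+\tau$ already in use.

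There are $O(1)$ steps, and each draw is uniform over the unused options. So we abort with probability $O(1/n)$. Until then, the position across a MAC node is unused and differs from $j$, because $\tau\neq0$. The VN there is thus uniform among the VNs not yet met. Every step is within total variation $O(1/n)$ of the corresponding step in $\Tc_{1-\tau/n}$. Hence the average of $f$ has mean $\EE f(\Tc_{1-\tau/n})+O(1/n)$.

A transposition in the socket matching or in the assignment of positions changes $O(1)$ edges of the joint graph. It therefore changes the average by $O(1/n)$. Expose the two permutations entry by entry and apply the Azuma--Hoeffding inequality. A union bound over $\tau$ finishes the proof.
\end{IEEEproof}

Call a VN \emph{$s$-light} if, in its own copy of $\Gc$, it belongs to the support of a codeword whose support lies within distance $2s$ of it. This property is determined by the ball of radius $2s+1$.

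\begin{lemma}
\label{lem:light}
Under \eqref{eq:cond}, the probability that the root of $\Tc_\theta$ is $s$-light tends to one as $s\to\infty$, uniformly in $\theta$.
\end{lemma}
\begin{IEEEproof}
Ignore the MAC nodes and their descendants. No CN is $0$-repairable. A CN is \emph{$s$-repairable} if it has a child VN all of whose child CNs, if any, are $(s-1)$-repairable. The probability $q_s$ of this event satisfies $q_0=0$ and $q_s=1-\rho(1-\lambda(q_{s-1}))$. By \eqref{eq:cond} and continuity, $q_s$ increases to $1$.

With probability $L(q_s)$ all CNs at the root are $s$-repairable. In that case select the root, then one witnessing child of each of its CNs, and continue recursively. Every CN has zero or two selected neighbors. So the selected VNs support a codeword, and they lie within distance $2s$ of the root.
\end{IEEEproof}

Put $h=4l$ and let $F_v$ be the set of MAC nodes in $\Nc_h(v)$. Let $\zeta_v$ indicate that $v$ is erased after $l$ iterations. It is a function of $\Nc_h(v)$ and $(e_i)_{i\in F_v}$. Let $f_v$ be the mean of this function when these bits are independent and uniform. On $\Tc_\theta$ the messages entering a node are independent, and the message rules give \eqref{eq:de} and \eqref{eq:p} with $\epsilon=\theta/2$. So $f_v$ has mean $p_l(\theta/2)$ at the root of $\Tc_\theta$.

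Put $h'=h+2s+2$. Call $v$ \emph{good} if $\Nc_{h'}(v)$ is a tree and every VN in $\Nc_h(v)$ is $s$-light. A VN that is not light lies in at most $\Delta_h$ balls $\Nc_h(v)$, and $\Delta_h$ does not depend on $s$. Choose $s$ large by Lemma~\ref{lem:light}. Apply Lemma~\ref{lem:local} to the indicator of being light, to the indicator of being a tree, and to $f_v$. Except with exponentially small probability, $\Gc$ then satisfies, for all $\tau\in[1:n]$:
\begin{enumerate}
\item[(i)] at most a fraction $\eta/3$ of the VNs are not good;
\item[(ii)] $|\frac1{2n}\sum_vf_v-p_l(\epsilon_\tau)|\leq\eta/3$.
\end{enumerate}
Fix such a graph and a delay. Only the codewords are now random.

\begin{lemma}
\label{lem:unif}
Let $\mathcal V$ be a set of good VNs whose balls $\Nc_{h'}(v)$ are pairwise disjoint, and let $F=\bigcup_{v\in\mathcal V}F_v$. Then $(e_i)_{i\in F}$ is uniform on $\FF^F$.
\end{lemma}
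\begin{IEEEproof}
By \eqref{eq:e}, the map $(\mv_1,\mv_2)\mapsto(e_i)_{i\in F}$ is linear on pairs of codewords. It suffices to show that it is onto.

Let $i\in F_v$, and let $w$ be the child of the MAC node $i$ in the tree $\Nc_{h'}(v)$. MAC nodes are at odd distance from $v$ and $h$ is even. So $w\in\Nc_h(v)$, and $w$ is $s$-light. Give the user that owns $w$ a codeword that witnesses this, and give the other user the zero codeword.

Every VN in the support is joined to $w$ by a path of length at most $2s$ that avoids MAC nodes. This path stays in the tree and avoids the parent of $w$. Hence every support VN other than $w$ is a descendant of $w$ whose parent is a CN. Its MAC node, if it has one, is its child and lies in $\Nc_{h'}(v)$. The resulting erasure pattern therefore equals $1$ at $i$, and all its other ones are at strict descendants of $i$ in $\Nc_{h'}(v)$.

Order $F$ by depth within each ball. The restrictions of these patterns to $F$ form a triangular matrix with unit diagonal, so they span $\FF^F$.
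\end{IEEEproof}

Color the good VNs greedily with $\chi=\Delta_{2h'}$ colors, so that VNs of one color have disjoint balls of radius $h'$. By Lemma~\ref{lem:unif}, the $\zeta_v$ of one color are independent with means $f_v$. By Hoeffding's inequality, their sum differs from its mean by more than $2n\eta/(3\chi)$ with probability at most $2\exp(-4n\eta^2/(9\chi^2))$. If this happens for no color, then (i) and (ii) give $|P_b-p_l(\epsilon_\tau)|\leq\eta$. This proves the first claim.

With a uniform dither $(d_i)$, the erasure bits become $m_{1,i}+m_{2,i-\tau}+d_i+d_{i-\tau}$. Averaged over the dither they are independent and uniform, because $d_i$ appears in no earlier erasure bit. The coloring argument then applies to all VNs, and only (ii) is needed. So for each $\tau$ the deviation probability, averaged over the dither, is exponentially small. Markov's inequality and a union bound over $\tau$ give the second claim. \hfill$\blacksquare$

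\section{Proof of Theorem \ref{thm:dd}}
\label{app:dd}

Put $\alpha=1/(r-1)$ and, as in \cite{Sho},
\[
\phi(x)=1-(1-x)^\alpha=\sum_{i\geq1}\phi_ix^i .
\]
On $[0,1]$, $\phi$ is the inverse of the strictly increasing map $x\mapsto1-\rho(1-x)$. We have $\phi_1=\alpha$ and $(i+1)\phi_{i+1}=(i-\alpha)\phi_i$, so $0<\phi_i\leq\alpha/i$. Definition \eqref{eq:S} says that $S(x)^2=r\int_0^x\phi$.

\emph{Nonnegativity.} Write $S(x)^2=\frac{r\alpha}{2}x^2A(x)$ with $A(x)=\sum_{j\geq0}a_jx^j$ and $a_0=1$. The coefficient $a_j$ is proportional to $\phi_{j+1}/(j+2)$, so
\[
\frac{a_{j+1}}{a_j}=\frac{j+1-\alpha}{j+3},
\]
which increases with $j$. We now repeat Kaluza's argument \cite{Kal}. Define $B(x)=\sum_{j\geq1}b_jx^j$ by $A=1/(1-B)$. Equivalently, $a_m=\sum_{j=1}^mb_ja_{m-j}$ for $m\geq1$. Then $b_1=a_1>0$ and
\[
a_mb_{m+1}=\sum_{j=1}^mb_j\,(a_{m+1}a_{m-j}-a_ma_{m+1-j}).
\]
Each bracket is nonnegative, so all $b_j\geq0$ by induction. The series $(1-z)^{-1/2}$ has nonnegative coefficients. Hence so does $S(x)=\sqrt{r\alpha/2}\;x\,(1-B(x))^{-1/2}$.

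Since all coefficients are nonnegative, the formal identities for $S^2$ and its derivative hold as identities of functions on $[0,1]$. In particular,
\begin{equation}
SS'=\frac r2\,\phi,\qquad S(1)=1,\qquad S'(1)=\frac r2 .
\label{eq:SS}
\end{equation}
As $D-1+\omega$ runs through $(0,\infty)$, the product $\tilde S(1)\tilde S'(1)$ increases continuously from $0$ to $r/2$. So it takes the value $r/4$ for some finite $D$, and then $\tilde S\neq S$.

\emph{Convergence of DE.} For $x\in(0,1]$, \eqref{eq:SS} gives
\[
\frac12L(x)\lambda(x)=\frac2r\tilde S(x)\tilde S'(x)<\frac2rS(x)S'(x)=\phi(x).
\]
So for $\epsilon=1/2$ the continuous map in \eqref{eq:de} lies strictly below the identity on $(0,1]$. Hence $\xi_l\to0$ and $p_l(1/2)\to0$.

\emph{Condition \eqref{eq:cond}.} Let $x\in(0,1)$. The ratio $S'(x)/S'(1)$ is a convex combination of $\lambda(x)=\tilde S'(x)/\tilde S'(1)$ and the same ratio for the remainder $S-\tilde S$. The first is at least $x^{D-1}$ and the second is at most $x^{D-1}$. Therefore
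\[
\lambda(x)\geq\frac{S'(x)}{S'(1)}=\frac{\phi(x)}{S(x)}>\phi(x).
\]
Also $\lambda(0)>0=\phi(0)$. Applying the inverse of $\phi$ gives \eqref{eq:cond}.

\emph{Rate.} The design rate is $1-L'(1)/r=1-1/(4\tilde S(1)^2)$. The polynomial $\tilde S\tilde S'$ has degree less than $2D$, and its coefficients are at most those of $SS'$. So
\[
\frac r4\leq\frac r2\sum_{i<2D}\frac\alpha i\leq\frac{r\alpha}2\bigl(1+\ln(2D)\bigr),
\]
which gives $2D\geq e^{(r-3)/2}$. Finally,
\[
0\leq1-\tilde S(1)\leq\sum_{i\geq D}S_i\leq\frac{S'(1)}D\leq re^{-(r-3)/2},
\]
and \eqref{eq:rate} follows. \hfill$\blacksquare$

\section{Error-Floor Analysis}
\label{app:floor}

We use a standard fact about random bipartite graphs; see \cite{Sip} and \cite[Ch.~8]{RU}. For every $\kappa>0$ there is $\delta>0$ such that, for all large $n$, some bipartite graph has the following properties. It has $n$ left nodes of degree $5$ and $\nu\leq\kappa n$ right nodes, whose degrees are bounded in terms of $\kappa$. Every set $\mathcal A$ of at most $\delta n$ left nodes has at least $3|\mathcal A|$ neighbors.

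Only $5|\mathcal A|$ edges leave $\mathcal A$. So if $\mathcal A$ is nonempty, some neighbor receives exactly one of them. Let $\Fm\in\FF^{\nu\times n}$ be the adjacency matrix of this graph. When $\Fm\mv^{\mathsf T}$ is known, peeling then recovers any set of at most $\delta n$ erased bits of $\mv$.

\begin{lemma}
\label{lem:zigzag}
For any two words of the form \eqref{eq:mirror} and any $\tau\geq1$, peeling on the joint graph recovers both copies of both syndromes $\sv_1,\sv_2$.
\end{lemma}
\begin{IEEEproof}
Let $n'=n+2\nu$. The bit $s_{u,a}$ occupies positions $a$ and $n'+1-a$ in the word of user $u$. We use induction on $a\in[1:\nu]$, assuming that all syndrome bits with smaller index are known.

At time $a$, user~1 sends $s_{1,a}$. User~2 is idle if $a\leq\tau$ and otherwise sends the known bit $s_{2,a-\tau}$. At time $n'+1-a+\tau$, user~2 sends $s_{2,a}$. User~1 is idle if $a\leq\tau$ and otherwise sends the known bit $s_{1,a-\tau}$. So one copy of each of $s_{1,a}$ and $s_{2,a}$ is recovered. The equality checks give the other copies.
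\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:bler}]
By Theorem~\ref{thm:dd}, choose $r$ and $\kappa>0$ with $R_r/(1+2\kappa)>R$. Take $\delta$ and $\Fm$ as above, and choose $l$ with $p_l(1/2)\leq\delta/4$. The recursion \eqref{eq:de} is monotone in $\epsilon$ and in $\xi_l$. So $p_l(\epsilon_\tau)\leq\delta/4$ for all $\tau\in[1:n]$.

The ensemble satisfies \eqref{eq:cond}. We can therefore fix a graph $\Gc$ for which the conclusion of Theorem~\ref{thm:de} holds with $\eta=\delta/4$ and no dither. The code \eqref{eq:mirror} is linear and has bounded degrees. Its dimension is at least $nR_r-O(1)$ and its length is at most $(1+2\kappa)n$. Its rate thus exceeds $R$ for large $n$.

Fix $\tau\geq1$. Since the result of peeling does not depend on the schedule, it is enough to exhibit one schedule that succeeds. First recover the syndromes by Lemma~\ref{lem:zigzag}. This reveals every bit of $\mv_1$ or $\mv_2$ that overlaps a syndrome bit or an idle symbol. If $\tau\geq n$, decoding is complete.

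Otherwise the remaining MAC nodes and the checks of $\Hm$ form the joint graph of $\Gc$ with delay $\tau$, and $\mv_1,\mv_2$ are independent uniform codewords of $\Gc$. Run $l$ iterations on this graph. By Theorem~\ref{thm:de}, at most $2n\cdot\delta/2=\delta n$ VNs remain erased, except with probability at most $e^{-cn}$. The checks of $\Fm$ then recover all of them. The full joint graph has $O(n)$ edges, so peeling takes $O(n)$ operations.
\end{IEEEproof}

\end{document}
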